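# A short proof of the Virasoro symmetry of double-dimer local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adame-Carrillo showed that the local fields of discrete symplectic fermions on double dimers carry a Virasoro representation of central charge −2. We give a shorter proof, for the same space and the same operators. We write each current mode as a multiplication minus a derivation on an exterior algebra. The commutation relations then hold exactly, before null fields are divided out. One integration by parts identifies these operators with the original contour integrals.

## 1. Introduction

**Previous work.** Hongler, Kytölä and Viklund [HKV] constructed Virasoro representations on the lattice local fields of the discrete Gaussian free field and the Ising model, using discrete contour integrals. Adame-Carrillo [A, Theorem 5.2] did the same for symplectic fermions on double dimers, with central charge −2. His is the only proof of that theorem that I know. Later papers use the contour method to determine the field spaces of the bosonic and fermionic discrete free fields [ABK, AR].

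As noted in [AR], the final algebraic step is a case of the Sugawara construction in [Kac]. The shortest known route is therefore the lattice part of [A] followed by this citation. That lattice part consists of:

- a bijection and an involution proving holomorphicity of the two-point function (Theorem 2.2);
- a Grassmann representation and Wick's theorem (Propositions 2.3–2.5);
- contour deformations showing that pairs of modes are well defined modulo null fields (Lemmas 4.2–4.3);
- a three-contour computation of the anticommutators (Proposition 4.4).

All numbering, and all comments on [A], refer to its arXiv version of April 2023.

**What is new.** We define single modes by an explicit formula, (7) below, which involves no contour and no quotient. Their anticommutators can be read off from this formula. Stokes' formula shows that they differ from the contour integrals by total derivatives, and total derivatives are null. Of the list above, we keep only the Grassmann representation. We need no two-point function, no Wick theorem and no contour deformation.

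The argument also proves more: the representation lifts to the algebra of all field polynomials, even or odd.

The only result we quote is Kasteleyn's theorem. We do the Sugawara computation in full, without the shifted normal orderings and parity cases of [A, Lemmas 5.3–5.5]. The discrete monomials are part of the statement, and [A] adapts them from [HKV] without proof. An appendix constructs them.

**Borrowed ideas.** The path switching in Lemma 1 is the one sketched in [A, Proposition 2.4]. The identity it yields is a Schwinger–Dyson equation. Working modulo total derivatives is familiar from the Batalin–Vilkovisky formalism [CG]. The multiplication term in (7) is analogous to the representatives of linear fields in [ABK, Example 4.5]. Section 5 follows the textbook method for oscillator representations [KR].

## 2. Definitions and statement

### Notation

Colour $\mathbb Z^2\subset\mathbb C$ like a chessboard, with $0$ white. The letters $w$ and $b$ always denote white and black points. Write $\delta_n=\delta_{n,0}$, and let $B_R$ be the lattice ball of radius $R$ about $0$. For a function $f$ on $\mathbb Z^2$ with values in a vector space, put

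$$
\partial f(x)=\sum_{e=\pm1,\pm i}\bar e\,f(x+e),\qquad
\bar\partial f(x)=\sum_{e=\pm1,\pm i}e\,f(x+e).
$$

These operators commute. If $f$ or $g$ has finite support, we can sum by parts: $\sum_w f\,\partial g=-\sum_b(\partial f)\,g$.

Let $\Lambda$ be the complex exterior algebra on generators $\varphi(x)$, $x\in\mathbb Z^2$, and write $\eta(w)=\varphi(w)$ and $\xi(b)=\varphi(b)$. The *support* of $F\in\Lambda$ is the finite set of points whose generators occur in $F$. Let $\tau_z$ be the automorphism $\varphi(x)\mapsto\varphi(x+z)$.

Elements of $\Lambda$ act on $\Lambda$ by left multiplication. Let $\iota(x)$ be the odd derivation with $\iota(x)\varphi(y)=\delta_{x,y}$. As operators,

$$
\{\iota(x),\varphi(y)\}=\delta_{x,y},\qquad
\{\iota(x),\iota(y)\}=\{\varphi(x),\varphi(y)\}=0. \tag{1}
$$

### Double-dimer correlations

A *domain* is a finite set $V\subset\mathbb Z^2$ whose induced graph has a dimer cover and no holes. The latter means that every lattice point enclosed by a cycle of the graph lies in $V$. The proof is unchanged if one admits only domains bounded by a Jordan curve. Let $Z$ be the number of dimer covers of $V$.

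Consider a simple path $\lambda=(u_0,v_0,\dots,u_\ell,v_\ell)$ from a white point to a black point. Its *odd* edges are the $u_jv_j$, and its other edges are *even*. Its weight is

$$
\Xi(\lambda)=(-1)^\ell\prod_{j=0}^{\ell}\overline{(v_j-u_j)}\ \prod_{j=1}^{\ell}(v_{j-1}-u_j).
$$

It is *adapted* to a pair $(\omega,\bar\omega)$ of dimer covers if its odd edges lie in $\omega\cap\bar\omega$. The fermion correlations are the double-dimer expectations

$$
\big\langle\eta(w_1)\xi(b_1)\cdots\eta(w_r)\xi(b_r)\big\rangle_V
=\frac1{Z^2}\sum_{\omega,\bar\omega}\ \sum_{\sigma,\lambda_1,\dots,\lambda_r}\operatorname{sgn}\sigma\prod_{j=1}^r\Xi(\lambda_j). \tag{2}
$$

The inner sum is over permutations $\sigma$ and pairwise disjoint adapted paths $\lambda_j$ from $w_j$ to $b_{\sigma(j)}$. The right side is alternating in the $w_j$ and in the $b_j$. It therefore defines a linear functional on $\Lambda$, taken to be zero on monomials that have a point outside $V$ or unequal numbers of white and black points. In particular $\langle1\rangle_V=1$.

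*Remark on disjointness.* In [A] the inner sum is first written without disjointness, and Proposition 2.1 there asserts that intersecting families cancel. This can fail. On the unit square with $w_1=0$, $b_1=1$, $w_2=1+i$, $b_2=i$, formula (2) and Wick's formula both give $-1/2$, while the unrestricted sum gives $-1$. The disjoint sum is the one from which [A] derives Wick's formula, and hence constructs the modes. We therefore take (2) as the definition.

### Local fields

Call $F\in\Lambda$ *null* if there is a radius $R$ such that

$$
\langle\tau_z(YF)\rangle_V=0
$$

for all $z$, all domains $V\supset z+B_R$, and all monomials $Y$ supported outside $B_R$. Any larger radius then also works, so the null elements form a subspace $\mathcal N$. It does not contain $1$. We write $\equiv$ for equality modulo $\mathcal N$. The space of local fields is

$$
\mathcal F=\Lambda^{\rm even}/(\mathcal N\cap\Lambda^{\rm even}).
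$$

This is the space of [A], where it is presented as the polynomial ring in symbols $\hat\varphi(x)\hat\varphi(y)$ modulo null fields. Indeed, removing the hats maps that ring onto $\Lambda^{\rm even}$, and the expectation of a field evaluated at $z$ is by definition $\langle\tau_z\,\cdot\,\rangle_V$ of its image. So a field is null exactly when its image is.

### Contours and monomials

A *contour* $\gamma=(q_0,\dots,q_s=q_0)$ is a counterclockwise simple cycle in the dual lattice. Let $b_kw_k$ be the edge crossed by its $k$-th step, and set

$$
\oint_\gamma f\,g=\sum_{k=1}^s(q_k-q_{k-1})\,f(b_k)\,g(w_k).
$$

If $U$ is the set of lattice points enclosed by $\gamma$, Stokes' formula reads

$$
\oint_\gamma f\,g=i\sum_{w\in U}\bar\partial f(w)\,g(w)+i\sum_{b\in U}f(b)\,\bar\partial g(b). \tag{3}
$$

To check it, expand the right side over edges. The two terms from an edge inside $U$ cancel. An edge from $x\in U$ to $y\notin U$ has coefficient $i(y-x)$, which is the step of $\gamma$ crossing it.

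The *discrete monomials* $p_n(x)=x^{[n]}$, $n\in\mathbb Z$, are complex functions on $\mathbb Z^2$. We use only the following properties.

- **(M1)** $\partial p_n=n\,p_{n-1}$.
- **(M2)** $\bar\partial p_n$ has finite support, and is zero for $n\ge0$.
- **(M3)** For each $x$, we have $p_n(x)=0$ for all large $n$.
- **(M4)** $\oint_\gamma p_n\,p_m=2\pi i\,\delta_{n+m+1}$ whenever $\gamma$ encloses a large enough ball about $0$.

Properties (M2)–(M4) are listed in [A, Proposition 4.1]. Property (M1) is the normalisation used in the proof of [A, Proposition 4.4].

### The theorem

Put $\chi^-=\varphi$ and $\chi^+=\partial\varphi$. At white points these are $\eta$ and $\partial\xi$. For $\alpha=\pm$, let

$$
I_n^\alpha(\gamma)=\frac1{\sqrt{2\pi}}\oint_\gamma p_n\,\chi^\alpha\ \in\Lambda .
$$

The current modes of [A] act in pairs on the class $[F]\in\mathcal F$ by

$$
\hat\chi^\alpha_m\hat\chi^\beta_n\,[F]=\big[I^\alpha_m(\gamma')\,I^\beta_n(\gamma)\,F\big]. \tag{4}
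$$

Here $\gamma$ encloses the supports of $F$, $\bar\partial p_m$ and $\bar\partial p_n$, and $\gamma'$ encloses $\gamma$. The vertices of $\gamma$ must be at distance greater than $1$ from the support of $F$ and from the vertices of $\gamma'$.

**Theorem.** *Let $(p_n)$ be any family satisfying (M1)–(M4).*

*(a) Formula (4) is independent of the contours and of the representative $F$. The sums*

$$
\mathbf L_n=\sum_{k\ge n/2}\hat\chi^+_{n-k}\hat\chi^-_k-\sum_{k<n/2}\hat\chi^-_k\hat\chi^+_{n-k}
$$

*have finitely many non-zero terms on each element of $\mathcal F$. They satisfy the Virasoro relations with central charge $c=-2$:*

$$
[\mathbf L_n,\mathbf L_m]=(n-m)\,\mathbf L_{n+m}+\frac{c}{12}(n^3-n)\,\delta_{n+m}\,\mathrm{id}. \tag{5}
$$

*(b) The $\mathbf L_n$ are induced by operators $L_n$ on $\Lambda$ that preserve parity and $\mathcal N$, and that already satisfy (5) on $\Lambda$.*

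Part (a) is the main theorem of [A], including the well-definedness of its operators. Part (b) is the lift announced above.

## 3. Total derivatives are null

The following lemma is all we need from the dimer model. Define the operator

$$
D(x)=\bar\partial\varphi(x)+\iota(x).
$$

**Lemma 1.** *For every $x\in\mathbb Z^2$ and $F\in\Lambda$, the element $D(x)F$ is null.*

*Proof.* If a monomial $Y$ does not contain $\varphi(x)$, then $\tau_z(Y\,D(x)F)=\pm D(x+z)\,\tau_z(YF)$. So it suffices to show that $\langle D(x)F\rangle_V=0$ for all $F$ and all domains $V\ni x$.

Fix such a $V$ and set the generators outside $V$ to zero. This commutes with $\iota(x)$ and does not change correlations. For a set $\mu$ of disjoint edges of $V$, put

$$
s_\mu=\prod_{wb\in\mu}(b-w)\,\eta(w)\xi(b).
$$

Let $S=\sum_{wb}(b-w)\,\eta(w)\xi(b)$, summed over all edges of $V$. Then $e^S=\sum_\mu s_\mu$.

The weights $b-w$ have alternating product $-1$ around each unit square. Kasteleyn's theorem ([Kas]; see [Ke2] for these weights) then says that, in a domain, all non-zero terms in the expansion of $\det\big((b-w)\mathbf 1_{|b-w|=1}\big)_{w,b\in V}$ are equal. Equivalently, $s_\omega$ is the same non-zero element $\Omega$ for every dimer cover $\omega$. We claim that

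$$
\text{the part of }e^SF\text{ of degree }|V|\text{ equals }Z\,\langle F\rangle_V\,\Omega. \tag{6}
$$

Both sides vanish on monomials with unequal numbers of white and black points. So let $F=\prod_{j=1}^r\eta(w_j)\xi(b_j)$, with distinct points of $V$. The left side is $\sum_\mu Fs_\mu$, where $\mu$ runs over the dimer covers of $V$ with these $2r$ points removed.

Fix a dimer cover $\bar\omega$ of $V$. Superimposing $\mu$ and $\bar\omega$ gives cycles, doubled edges, and $r$ disjoint paths ending at the removed points. Each path begins and ends with an edge of $\bar\omega$. Hence the path $\lambda_j$ starting at $w_j$ ends at a black point $b_{\sigma(j)}$.

In $\mu$, replace the even edges of these paths by their odd edges. This gives a dimer cover $\omega$ of $V$, and the paths are adapted to $(\omega,\bar\omega)$. The opposite replacement recovers $\mu$. Thus the covers $\mu$ correspond bijectively to the terms of (2) with the given $\bar\omega$.

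Along a path $(u_0,v_0,\dots,u_\ell,v_\ell)$, reversing $\ell$ adjacent pairs of generators gives

$$
\eta(u_0)\Big(\prod_{j=1}^\ell\eta(u_j)\xi(v_{j-1})\Big)\xi(v_\ell)=(-1)^\ell\prod_{j=0}^\ell\eta(u_j)\xi(v_j).
$$

Also $F=\operatorname{sgn}\sigma\prod_j\eta(w_j)\xi(b_{\sigma(j)})$, and the edge weights have modulus $1$. Therefore

$$
Fs_\mu=\operatorname{sgn}\sigma\,\Big(\prod_j\Xi(\lambda_j)\Big)\,s_\omega .
$$

Since $s_\omega=\Omega$, summing over $\mu$ and averaging over $\bar\omega$ proves (6).

Finally, $\iota(x)S=\bar\partial\varphi(x)$ for $x$ of either colour. Hence

$$
e^S\,D(x)F=\iota(x)\big(e^SF\big).
$$

The right side has no part of degree $|V|$, because $\iota(x)$ lowers the degree. By (6), $\langle D(x)F\rangle_V=0$. ∎

## 4. The modes without contours

Put $\iota^-=\iota$ and $\iota^+=\partial\iota$. Define operators on $\Lambda$ by

$$
\boxed{\;a^\alpha_n=\frac{i}{\sqrt{2\pi}}\Big(\sum_w\bar\partial p_n(w)\,\chi^\alpha(w)-\sum_b p_n(b)\,\iota^\alpha(b)\Big).\;} \tag{7}
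$$

The first sum is finite by (M2). The second is finite on each $F$, because $\iota^\alpha(b)F=0$ unless $b$ is within distance $1$ of the support of $F$. Each $a_n^\alpha$ reverses parity.

**Lemma 2.** *The operators $a_n^\alpha$ preserve $\mathcal N$. For any contours allowed in (4),*

$$
I^\alpha_m(\gamma')\,I^\beta_n(\gamma)\,F\equiv a^\alpha_m a^\beta_nF.
$$

*Proof.* Suppose that the interior $U$ of a contour $\gamma$ contains the support of $\bar\partial p_n$ and every black point within distance $1$ of the support of $F$. By (3),

$$
I^\alpha_n(\gamma)F-a^\alpha_nF=\frac i{\sqrt{2\pi}}\sum_{b\in U}p_n(b)\,\big(\bar\partial\chi^\alpha(b)+\iota^\alpha(b)\big)F .
$$

The operator in parentheses is $D(b)$ if $\alpha=-$, and $\partial D(b)$ if $\alpha=+$. Lemma 1 therefore gives

$$
I^\alpha_n(\gamma)F\equiv a^\alpha_nF. \tag{8}
$$

Let $F$ be null with radius $R$. Take $\gamma$ so large that (8) applies and $I^\alpha_n(\gamma)$ is supported outside $B_R$. Then $I^\alpha_n(\gamma)F$ is null by definition, and hence so is $a^\alpha_nF$.

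For contours as in (4), apply (8) twice and use that $a_m^\alpha$ preserves $\mathcal N$:

$$
I^\alpha_m(\gamma')I^\beta_n(\gamma)F\equiv a^\alpha_m\big(I^\beta_n(\gamma)F\big)\equiv a^\alpha_ma^\beta_nF.
$$

It remains to check that the distance conditions in (4) allow both applications. They imply that $\gamma$ crosses no edge at a point of the support of $F$, so $\gamma$ and $\gamma'$ enclose all neighbours of that support. Next, a black point within distance $1$ of the support of $I_n^\beta(\gamma)$ is a neighbour of the white endpoint $w_k$ of an edge crossed by $\gamma$. The dual square around $w_k$ has a side on $\gamma$, so $\gamma'$ avoids its four corners. Thus $\gamma'$ encloses all neighbours of $w_k$. ∎

**Lemma 3.** *For each $F\in\Lambda$, we have $a_n^\pm F=0$ for all large $n$. Moreover, on $\Lambda$,*

$$
\{a^-_n,a^+_m\}=n\,\delta_{n+m},\qquad\{a^+_n,a^+_m\}=\{a^-_n,a^-_m\}=0.
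$$

*Proof.* The first claim follows from (7), (M2) and (M3). Summation by parts and (M1) give

$$
\begin{aligned}
a^-_n&=\frac{i}{\sqrt{2\pi}}\Big(\sum_w\bar\partial p_n(w)\,\varphi(w)-\sum_bp_n(b)\,\iota(b)\Big),\\
a^+_m&=\frac{-im}{\sqrt{2\pi}}\Big(\sum_b\bar\partial p_{m-1}(b)\,\varphi(b)-\sum_wp_{m-1}(w)\,\iota(w)\Big).
\end{aligned}
$$

In each line, $\varphi$ and $\iota$ sit on opposite colours. So modes of equal sign anticommute, by (1). For opposite signs, (1), (3) and (M4) give, with $\gamma$ large,

$$
\{a^-_n,a^+_m\}=-\frac m{2\pi}\Big(\sum_w(\bar\partial p_n)\,p_{m-1}+\sum_bp_n\,\bar\partial p_{m-1}\Big)
=-\frac m{2\pi i}\oint_\gamma p_n\,p_{m-1}=n\,\delta_{n+m}.\qquad∎
$$

## 5. Proof of the theorem

Let $Q_{j,k}=a^+_ja^-_k$ if $k\ge j$, and $Q_{j,k}=-a^-_ka^+_j$ otherwise. Define

$$
L_n=\sum_{k\in\mathbb Z}Q_{n-k,k}.
$$

In each term the mode with the larger index acts first. By Lemma 3, the sum is therefore finite on each element of $\Lambda$. The same holds for the sums below, which justifies rearranging them.

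By Lemma 2, formula (4) is the operator induced on $\mathcal F$ by $a^\alpha_ma^\beta_n$. In particular it depends on no choices. It follows that $L_n$ preserves parity and $\mathcal N$, and induces $\mathbf L_n$ term by term. It remains to prove (5) for the $L_n$.

Lemma 3 gives

$$
a^+_ja^-_k=Q_{j,k}+\delta_{j+k}\min(k,0). \tag{9}
$$

Scalars drop out of commutators. So the identity $[AB,C]=A\{B,C\}-\{A,C\}B$ and Lemma 3 give

$$
[L_n,a^\pm_k]=-k\,a^\pm_{n+k}.
$$

Using the Leibniz rule and then (9), we obtain

$$
\begin{aligned}
[L_n,Q_{m-k,k}]&=(k-m)\,a^+_{n+m-k}a^-_k-k\,a^+_{m-k}a^-_{n+k}\\
&=(k-m)\,Q_{n+m-k,k}-k\,Q_{m-k,n+k}
+\delta_{n+m}\,k(k+n)\big(\mathbf 1_{k<0}-\mathbf 1_{k<-n}\big).
\end{aligned}
$$

Sum over $k$, replacing $k$ by $k-n$ in the second term. The first two terms give $(n-m)L_{n+m}$. For $n\ge0$, the last term gives $\delta_{n+m}$ times

$$
\sum_{k=-n}^{-1}k(k+n)=-\frac{n^3-n}{6}=\frac{-2}{12}\,(n^3-n).
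$$

The remaining case, $n=-m<0$, follows by exchanging $n$ and $m$. This proves (5) on $\Lambda$, and hence on $\mathcal F$. ∎

## Appendix. Existence of the monomials

The proof above applies to any family satisfying (M1)–(M4). Here we construct one. The non-negative powers come from a discrete exponential, an idea going back to Ferrand and Duffin (see [D]). The negative powers are derivatives of a Cauchy kernel, as in [HKV], with the pole chosen as in [A].

**Non-negative powers.** Define polynomials $P_k(s)$, $k\in\mathbb Z$, by

$$
P_0=1,\qquad P_{\pm1}=1\pm s/2,\qquad P_{k+1}-P_{k-1}=sP_k .
$$

Define $E$ and the $p_n$, $n\ge0$, by

$$
E(k+il)=P_k(t/2)\,P_l(it/2)=\sum_{n\ge0}p_n(k+il)\,\frac{t^n}{n!}.
$$

The recurrence gives $\partial E=tE$ and $\bar\partial E=0$. These are (M1) and (M2) for $n\ge0$. Each $E(x)$ is a polynomial in $t$, which is (M3).

**Negative powers.** Take the full-plane coupling function (compare [Ke1]),

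$$
C(k+il)=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}\frac{e^{i(k\theta_1+l\theta_2)}}{2i\sin\theta_1-2\sin\theta_2}\,d\theta .
$$

Near each zero of the denominator, the integrand is of the order of the inverse distance to that zero, so it is integrable. Applying $\bar\partial$ cancels the denominator, so $\bar\partial C=\mathbf 1_{\{0\}}$. The substitutions $\theta\mapsto-\theta$ and $\theta\mapsto\theta+(\pi,\pi)$ show that $C$ is odd and vanishes at white points.

Let $\rho$ equal $1/2$ at $0$, $1/4$ at $\pm1$ and $\pm i$, $1/8$ at $\pm1\pm i$, and $0$ elsewhere. For $j\ge0$, put

$$
\rho_j=\frac{2\pi}{j!}(-\partial)^j\rho,\qquad p_{-1-j}=C*\rho_j .
$$

Then $\bar\partial p_{-1-j}=\rho_j$ and $\partial p_{-1-j}=-(j+1)\,p_{-2-j}$. This completes (M1) and (M2).

**Residues.** By (3), property (M4) says that

$$
\sum_w(\bar\partial p_n)\,p_m+\sum_bp_n\,\bar\partial p_m=2\pi\,\delta_{n+m+1}. \tag{10}
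$$

If $n,m\ge0$, both sides vanish. If $n=-1-j$ and $m=-1-j'$ are both negative, the left side is

$$
\sum_{w,b}\rho_j(w)\,\rho_{j'}(b)\,\big(C(w-b)+C(b-w)\big)=0 .
$$

For the mixed case, $P_1+P_{-1}=2$ shows that $\rho E$ sums to $1$ over each colour class. Summing by parts $j$ times, $\rho_jE$ sums to $2\pi t^j/j!$ over each colour class. Hence, for $n\ge0$, the sum of $\rho_jp_n$ over either class is $2\pi\delta_{n-j}$. This is (10) when exactly one index is negative. ∎
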